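\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{Fault-Tolerant Approximate Shortest-Path Trees\\ with One Threshold per Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Preserving the distances from a source under the failure of any one edge or vertex can take a quadratic number of edges. Bil\`o, Gual\`a, Leucci, and Proietti proved that, in an $n$-vertex undirected graph with non-negative real weights, $O(\frac{n\log n}{\epsilon^2})$ edges suffice if the distances may grow by a factor of $1+\epsilon$. We give a short, self-contained proof of this theorem. For each failure we pick one stretch threshold by a halving rule, and every vertex above the threshold receives the last edge of its replacement path. The edges can then be counted directly, without the harmonic selection rule and the potential function of the original proof. The same argument covers edge and vertex failures, and it gives the better size bound $O(\frac{n\log n}{\epsilon}\log\frac{2}{\epsilon})$ for $0<\epsilon\le 1$.
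\end{abstract}

\section{Introduction}

A \emph{shortest-path tree} (SPT) reaches every node of a network from a source along an optimal route, and uses as few links as possible. For the same reason it has no redundancy, and one faulty link or node can cut off a whole subtree. It is natural to ask how many more links are needed to keep nearly optimal routes available after a fault.

Let $G$ be an undirected graph with $n$ vertices, non-negative real edge weights, and a source $s$. Following \cite{BGLP14}, a spanning subgraph $H$ is an \emph{edge-fault-tolerant $\alpha$-approximate SPT}, or $\alpha$-\texttt{EASPT}, if
\[
  d_{H-f}(s,z)\le \alpha\, d_{G-f}(s,z)
\]
for every edge $f$ of $G$ and every vertex $z$ of $G-f$. It is an $\alpha$-\texttt{VASPT} if this holds for every vertex $f\ne s$ instead. The number $\alpha$ is the \emph{stretch} of $H$, and $|E(H)|$ is its \emph{size}.

The main theorem of Bil\`o, Gual\`a, Leucci, and Proietti \cite[Theorems~1 and~2]{BGLP14} states that a $(1+\epsilon)$-\texttt{EASPT} and a $(1+\epsilon)$-\texttt{VASPT} of size $O(\frac{n\log n}{\epsilon^2})$ can be computed in polynomial time. Our purpose is to give a simpler proof of it.

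\subsection{Related work}

Stretch $1$ may require $\Omega(n^2)$ edges (see \cite{BGLP14}). In unweighted graphs the tight bound is $\Theta(n^{3/2})$, which Parter and Peleg \cite{PP13} attain by keeping the last edge of each replacement path. For stretch $3$, the swap edges of Nardelli, Proietti, and Widmayer \cite{NPW03} yield an \texttt{EASPT} of size at most $2n$, and the construction of Baswana and Khanna \cite{BK13} yields a \texttt{VASPT} of size $O(n\log n)$.

The algorithm of \cite{BGLP14} starts from a structure of stretch $3$ and examines the failures in preorder. For each failure, it repairs the vertices of excessive stretch one after the other. A repair adds a suffix of a replacement path, which is chosen by comparing the stretches along the path with a sequence of thresholds built from harmonic numbers. This guarantees an improvement only on average over the suffix. The improvements are therefore summed over all repairs and transferred to a global potential function. The size analysis takes seven lemmas for edge failures, and its adaptation to vertex failures is then outlined.

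We know of no other proof of the theorem. Two later results come closest. The same authors \cite{BGLP16ESA} built a $(1+\epsilon)$-approximate \emph{oracle} of size $O(\frac n\epsilon\log\frac1\epsilon)$ for edge failures, but it stores lengths of paths and does not provide a subgraph. Baswana, Choudhary, Hussain, and Roditty \cite{BCHR20} obtained a subgraph of size $\widetilde O(\frac n\epsilon \log W)$ for weights in $[1,W]$. Their result holds even for directed graphs, but the bound depends on the weights.

\subsection{Our results}

We prove that, for $0<\epsilon\le1$, a deterministic polynomial-time algorithm finds one subgraph of size
\[
  O\Big(\frac{n\log n}{\epsilon}\log\frac2\epsilon\Big)
\]
that is both a $(1+\epsilon)$-\texttt{EASPT} and a $(1+\epsilon)$-\texttt{VASPT}. This implies the theorem of \cite{BGLP14} and improves its dependence on $\epsilon$.\footnote{For a constant $\epsilon>1$, use the structure built for $\epsilon=1$. A bound of $O(n\log n/\epsilon^2)$ cannot hold uniformly as $\epsilon\to\infty$, because a connected graph always needs $n-1$ edges.}

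The simplification comes from treating all the vertices affected by a failure at once. Take a geometric sequence of $O(\log n)$ thresholds between $1+\epsilon/4$ and $1+\epsilon$. The number of vertices that exceed a threshold cannot halve at every step of the sequence. We stop at a step where it does not, and give one edge to each vertex above that threshold. Half of these vertices are also above the next threshold, so \emph{each of them} improves by a fixed factor. It only remains to count how often one vertex can improve in this way.

The halving rule is the familiar stopping rule of region growing \cite{Awe85}; our contribution is to apply it to the stretches here. Three other ideas are retained from \cite{BGLP14}. They are the initial structure, which builds on \cite{NPW03,BK13}; the observation that a vertex needing repair is within a factor $O(1/\epsilon)$ of its original distance (their Lemma~5); and the observation that a newly bought path survives later failures (their Lemma~6). Counting geometric decreases within such a range is the way the oracle of \cite{BGLP16ESA} is analyzed. Everything we need is proved below, and the only tool we assume is Dijkstra's algorithm.

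\subsection{Other related results}

\paragraph{Multiple edge failures.}
For up to $r$ failed edges, stretch $2r+1$ can be achieved with $O(rn)$ edges \cite{BGLP16}. Das and Gupta \cite{DG26} give a single-source $(1+\epsilon)$-approximate oracle for two failed edges, of size $\widetilde O(n^{3/2})$ for constant $\epsilon$ and polynomially bounded weights.

\paragraph{Incremental shortest paths.}
G\'orkiewicz and Karczmarz \cite{GK25} maintain approximate distances under insertions of edges at the source. They use a similar halving condition, applied to vertex ranks, to limit the accumulated error to $O(\log n)$ small factors.

\subsection{Paper organization}

Section~\ref{sct:notation} fixes the notation and a tie-breaking rule. Section~\ref{sct:initial} describes the initial structure, and Section~\ref{sct:main} gives the algorithm and its analysis. Section~\ref{sct:conclusions} closes with an open problem.

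\section{Notation}
\label{sct:notation}

We may assume that $G$ is connected and that $n\ge2$. Logarithms are in base $2$, and $w(P)$ is the length of a walk $P$. Fix an SPT $T$ of $G$ rooted at $s$. Let $\pi(z)$ be the path of $T$ from $s$ to $z$, and let $d(z)$ be its length. If $q$ is an ancestor of $z$, the path $\pi(q,z)$ of $T$ between them is a shortest path of $G$, and its length is at most $d(z)$.

All our structures contain $T$, so deleting an edge outside $T$ does not change their distances from $s$. We therefore use the word \emph{failure} for an edge of $T$ or a vertex other than $s$. There are fewer than $2n$ failures. We list them in \emph{preorder}, placing each edge just before its lower endpoint. Thus the failures on any path $\pi(z)$ are listed from $s$ towards $z$.

Let $f$ be a failure. We write $d_H^{-f}(z)$ for the distance from $s$ to $z$ in $H-f$, and we drop the subscript when $H=G$. An ancestor $q$ of $z$ is an \emph{ancestor in $T-f$} if $\pi(q,z)$ avoids $f$. Let $T^{-f}$ be an SPT of the component of $s$ in $G-f$, with ties between shortest paths broken in favor of fewer edges outside $T$. Dijkstra's algorithm finds such a tree when it compares the pairs (length, number of edges outside $T$) lexicographically. For $z$ in $T^{-f}$, let $\pi^{-f}(z)$ be the path of $T^{-f}$ from $s$ to $z$ and, if $z\neq s$, let $e_f(z)$ be its last edge. Whenever we write $\pi^{-f}(z)$ or $e_f(z)$, we refer only to vertices for which it is defined.

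\begin{fact}
\label{fact:ties}
Let $q$ be a vertex of $\pi^{-f}(z)$. If one of $q,z$ is an ancestor of the other in $T-f$, then $\pi^{-f}(z)$ uses only edges of $T$ from $q$ onwards.
\end{fact}

Indeed, the path of $T$ between $q$ and $z$ avoids $f$, is shortest, and has no edge outside $T$. Taking $q=s$, we see that $e_f(z)\notin E(T)$ is possible only if $f$ lies on $\pi(z)$.

\section{An initial structure with $O(n\log n)$ edges}
\label{sct:initial}

For a failure $f$, let $U$ be the component of $T-f$ that contains $s$. If there is no other component, we select no edges for $f$. Otherwise, let $D$ be a largest component other than $U$, let $v$ be its root, and let $O$ be the set of vertices of the remaining components. We select the path $\pi^{-f}(v)$ and the edges $e_f(z)$ for $z\in O$. The structure $H_0$ is the union of $T$ with the edges selected for all the failures. Its size follows from the usual heavy-child argument \cite{ST83}.

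\begin{lemma}
\label{lemma:initial}
$H_0$ has at most $3n+n\log n$ edges. Moreover, if $e_f(z)\notin E(H_0)$, then
\[
  d_{H_0}^{-f}(z)\le d^{-f}(z)+2d(z).
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:ties}, we have $e_f(z)\in E(T)$ for $z\in U$, and $\pi^{-f}(v)$ follows $T$ from its first vertex in $D$ onwards. So at most $|O|+1$ of the edges selected for $f$ lie outside $T$. If $z\in O$, then $f$ is a vertex of $\pi(z)$, and the subtree of $f$ is at least twice as large as the subtree of the next vertex of $\pi(z)$. For a fixed $z$ this happens at most $\log n$ times. Summing over the failures gives the size bound.

If $e_f(z)\notin E(H_0)$, then $z$ is in neither $U$ nor $O$, so $z\in D$. The path $\pi(v,z)$ avoids $f$, so $v$ is reachable in $G-f$ and $H_0$ contains $\pi^{-f}(v)$. Using $\pi(v,z)$ once in each direction, we get
\[
  d_{H_0}^{-f}(z)\le d^{-f}(v)+d(z)\le d^{-f}(z)+2d(z). \qedhere
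\]
\end{proof}

\section{A $(1+\epsilon)$-\texttt{E/VASPT} structure}
\label{sct:main}

Let $0<\epsilon\le1$, and set
\[
  k=\lceil\log n\rceil, \qquad \rho=1+\frac{\epsilon}{4k}.
\]
Algorithm~\ref{alg:main} starts from $H_0$ and runs one \emph{phase} for each failure $f$. We call $H_f$ the structure at the start of that phase. The set $B_j$ consists of the vertices whose stretch in $H_f-f$ exceeds $\rho^j$ and whose edge $e_f(z)$ is still missing. The phase chooses one of these sets and adds the missing edge of each of its vertices.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \SetKwInOut{Input}{Input}
  \SetKwInOut{Output}{Output}
  \Input{$G$, $s$, and $0<\epsilon\le 1$}
  \Output{A subgraph that is a $(1+\epsilon)$-\texttt{EASPT} and a $(1+\epsilon)$-\texttt{VASPT}}
  \BlankLine
  $H\gets H_0$\;
  \For{each failure $f$, in preorder}
  {
    let $B_j=\{z : e_f(z)\notin E(H) \text{ and } d_H^{-f}(z)>\rho^j\, d^{-f}(z)\}$ for $j\ge k$\;
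    $i\gets$ the smallest $j\ge k$ such that $|B_j|\le 2|B_{j+1}|$\;
    add to $H$ the edges $e_f(z)$, $z\in B_i$\;
  }
  \Return $H$\;
  \caption{One threshold per failure}
  \label{alg:main}
\end{algorithm}

The index $i$ exists and is at most $2k$. Otherwise $|B_j|>2|B_{j+1}|$ would hold for $j=k,\dots,2k$, giving $|B_{2k}|\ge1$ and $|B_k|>2^k\ge n$. Hence the threshold $\theta_f=\rho^i$ of the phase satisfies
\begin{equation}
\label{eq:threshold}
  1+\frac\epsilon4\;\le\;\rho^k\;\le\;\theta_f\;\le\;\rho^{2k}\;\le\;\exp(\epsilon/2)\;\le\;1+\epsilon .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $G$ be an undirected $n$-vertex graph with non-negative real weights, let $s$ be a vertex of $G$, and let $0<\epsilon\le1$. Algorithm~\ref{alg:main} runs in polynomial time, and its output is both a $(1+\epsilon)$-\texttt{EASPT} and a $(1+\epsilon)$-\texttt{VASPT} with source $s$. The output has size $O(\frac{n\log n}{\epsilon}\log\frac2\epsilon)$, and in particular $O(\frac{n\log n}{\epsilon^2})$.
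\end{theorem}

The running time is clear, as each failure requires two shortest-path computations and $O(\log n)$ sets $B_j$. The stretch is bounded in Lemma~\ref{lemma:stretch} and the size in Lemma~\ref{lemma:size}.

\subsection{Stretch factor of the structure}

Fix a failure $f$ and a vertex $z$ that is reachable from $s$ in $G-f$. Let $y$ be the last vertex of $\pi^{-f}(z)$ such that $d_{H_f}^{-f}(y)\le\theta_f\, d^{-f}(y)$. It exists because $s$ satisfies this inequality. Let $P_f(z)$ be the walk that follows a shortest path of $H_f-f$ from $s$ to $y$, and then follows $\pi^{-f}(z)$ from $y$ to $z$.

\begin{lemma}
\label{lemma:stretch}
After the phase of $f$, the graph $H-f$ contains $P_f(z)$, and
\[
  w(P_f(z))\le\theta_f\, d^{-f}(z)\le(1+\epsilon)\,d^{-f}(z).
\]
\end{lemma}

\begin{proof}
Every vertex $x$ after $y$ on $\pi^{-f}(z)$ has $d_{H_f}^{-f}(x)>\theta_f\, d^{-f}(x)$. So either $e_f(x)$ was already in $H_f$, or $x\in B_i$ and the phase adds it. For the length, \eqref{eq:threshold} gives
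\[
  w(P_f(z))\le\theta_f\, d^{-f}(y)+\big(d^{-f}(z)-d^{-f}(y)\big)\le\theta_f\, d^{-f}(z)\le(1+\epsilon)\,d^{-f}(z). \qedhere
\]
\end{proof}

\subsection{Size of the structure}

We say that $z$ \emph{pays for} $f$ if $z\in B_{i+1}$ in the phase of $f$. Since $|B_i|\le2|B_{i+1}|$, the number of edges added to $H_0$ is at most twice the number of payments. Write $L_f(z)=d_{H_f}^{-f}(z)$. If $z$ pays for $f$, then by definition
\begin{equation}
\label{eq:pays}
  e_f(z)\notin E(H_f) \qquad\text{and}\qquad L_f(z)>\rho\,\theta_f\, d^{-f}(z).
\end{equation}
We first show that the value $L_f(z)$ drops from one payment of $z$ to the next.

\begin{lemma}
\label{lemma:drop}
If $z$ pays for $f$ and for a later failure $g$, then $L_g(z)<L_f(z)/\rho$.
\end{lemma}

\begin{proof}
Let $P=P_f(z)$. By Lemma~\ref{lemma:stretch} and \eqref{eq:pays}, the walk $P$ lies in $H_g$ and $w(P)<L_f(z)/\rho$. It is thus enough to show that $P$ avoids $g$.

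Suppose that $P$ contains $g$. Neither $e_f(z)$ nor $e_g(z)$ is in $T$, so both $f$ and $g$ lie on $\pi(z)$. By the preorder $g$ is below $f$, and $g\ne z$. Let $q$ be $g$ if $g$ is a vertex, and the upper endpoint of $g$ if it is an edge. Then $q$ lies on $P$, so $q\neq f$, and $q$ is a proper ancestor of $z$ in $T-f$.

As $e_f(z)\notin E(T)$, Fact~\ref{fact:ties} shows that $q$ is not on $\pi^{-f}(z)$. Hence $q$ is on the first part of $P$, which lies in $H_f-f$. Follow that part up to $q$, and then take the shortest path $\pi(q,z)$. This is a walk from $s$ to $z$ in $H_f-f$ of length at most $w(P)<L_f(z)$, which contradicts the definition of $L_f(z)$.
\end{proof}

The initial structure confines these values to a short range, and the size bound follows.

\begin{lemma}
\label{lemma:size}
Each vertex pays at most $1+\frac{4k}{\epsilon}\log\frac{10}{\epsilon}$ times. Consequently, the output of Algorithm~\ref{alg:main} has $O(\frac{n\log n}{\epsilon}\log\frac2\epsilon)$ edges.
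\end{lemma}

\begin{proof}
Suppose that $z$ pays for $f$. Since $H_0\subseteq H_f$, combining \eqref{eq:threshold}, \eqref{eq:pays}, and Lemma~\ref{lemma:initial} gives
\[
  \Big(1+\frac\epsilon4\Big)\,d^{-f}(z)<L_f(z)\le d^{-f}(z)+2d(z).
\]
Hence $d^{-f}(z)<\frac8\epsilon\, d(z)$. In particular $d(z)>0$, and
\[
  d(z)\le L_f(z)<\frac{10}{\epsilon}\,d(z).
\]
If $z$ pays $p$ times, Lemma~\ref{lemma:drop} now implies $\rho^{\,p-1}<10/\epsilon$. The first claim follows because $\log\rho\ge\frac{\epsilon}{4k}$. Counting the edges of $H_0$ and two edges per payment, we obtain
\[
  |E(H)|\le 5n+n\log n+\frac{8n\lceil\log n\rceil}{\epsilon}\log\frac{10}{\epsilon}. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}
\label{sct:conclusions}

One threshold per failure is enough to build fault-tolerant $(1+\epsilon)$-approximate SPTs of nearly linear size, and it reduces the size analysis to counting the terms of a geometrically decreasing sequence. The question raised in \cite{BGLP14}, whether the factor $\log n$ can be removed, is not settled here. In our proof this factor enters in two places: the number of candidate thresholds and, for vertex failures only, the sets $O$ of the initial structure.

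\end{document}
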